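# Exact Quantum Many-Body Scars in Untruncated Non-Abelian Lattice Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum many-body scarring (QMBS) has been seen numerically in a truncated SU(2) lattice gauge theory (LGT) with dynamical matter, at moderately large mass or coupling. Here we construct non-Abelian scars in closed form, with no truncation, on arbitrarily large lattices, and at every coupling strength. In the 1+1D U(N) theory with two quark flavors, one ratio of the U(1) and SU(N) couplings yields equally spaced towers inside single symmetry sectors. With massive quarks and a flavor-changing hopping, a product state revives perfectly for all times. The unmodified massless SU(N) theory with adjoint fermions has an exact tower that needs no tuning. We prove that the scars are non-thermal in the U(N) and SU(2) cases. We also obtain exact towers for a one-site deformation of the hardcore-gluon SU(2) chain and, without the magnetic term, for finite reflection gauge groups in any dimension.

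---

According to the eigenstate thermalization hypothesis (ETH), the excited eigenstates of a generic many-body system look thermal to local probes [1]. Scars are rare exceptions. They are weakly entangled, and when their energies are equally spaced their superpositions oscillate instead of relaxing [2].

The first scarred model turned out to be a truncated U(1) LGT [3]. Exact scars are now known in $\mathbb Z_2$ chains [4,5] and in other Abelian gauge models with finite link spaces [6]. The closest analytic result, by Barata, Pakrouski and Sadofyev [7], is a tower in the untruncated two-flavor Schwinger model. That tower carries no electric flux and is split only by a chemical potential. Unless further interactions are added, it is a complete multiplet of a global symmetry. Its non-Abelian extension was left for future work.

For non-Abelian groups, scars have been reported in strongly truncated pure gauge theories [8]. Calajó et al. [9] found imperfect revivals in an SU(2) chain with dynamical matter. They checked link cutoffs up to $j=3/2$ on eight sites and suggested that scarring survives without a cutoff. The corresponding question for SU(3) is raised in Ref. [10].

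In this work we show analytically that untruncated non-Abelian LGTs with dynamical matter can host exact, flux-carrying scars. Our states are annihilated by the hopping term in every gauge background, and Fermi statistics restricts their links to representations on which the electric energy is easy to evaluate. They differ from the two vacua quenched in Ref. [9], whose dynamics we do not solve.

## I. Model

We consider a ring with an even number $L\ge6$ of sites. Staggered fermions $\psi_{n,f}$ of flavor $f$ transform in a representation $V$ of a compact group $G$. The Kogut–Susskind Hamiltonian [11] is $H=H_J+H_m+H_E$, with

$$
\begin{aligned}
H_J&=J\sum_{n,f}\big(-i\,\psi^\dagger_{n,f}U_n\psi_{n+1,f}+\text{H.c.}\big),\\
H_m&=\sum_{n,f}(-1)^n m_f\,\psi^\dagger_{n,f}\psi_{n,f},\qquad
H_E=\frac{g^2}{2}\sum_n E_n^2 .
\end{aligned}\tag{1}
$$

Every link carries the full space $L^2(G)$, and $E_n^2$ is the quadratic Casimir. The model of Ref. [9] has $G=\mathrm{SU}(2)$ and a single doublet.

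A truncation replaces $H$ by $PHP$, where $P$ projects onto a set of link representations. An eigenstate of $H$ in the range of $P$ is also an eigenstate of $PHP$. Our eigenstates therefore survive in every truncation that retains their link representations.

We regard a state as a function of the matrices $U_n$ with values in the fermionic Fock space. For a single-particle wave function $\phi$, let $\psi_f^\dagger(\phi)=\sum_{n,a}\psi^\dagger_{n,f,a}\phi_{n,a}$, where $a$ is the color index. Define the unitary covariant shift $(T\phi)_n=U_n\phi_{n+1}$. Then

$$
[H_J,\psi_f^\dagger(\phi)]=\psi_f^\dagger(h\phi),\qquad h=-iJ(T-T^\dagger).\tag{2}
$$

In every gauge background, $[h,T]=0$ and $\operatorname{tr}h=0$.

In Secs. II and III we take two fundamental flavors of $G=\mathrm U(N)$, with $N\geq2$. Let $|\Psi_0\rangle$ be the product state with flavor 1 filled, flavor 2 empty, and no flux. We impose Gauss's law with the usual neutralizing background at half filling, so physical states transform under gauge transformations as $|\Psi_0\rangle$ does.

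This gauge group has two independent couplings:

$$
E_n^2=\mathcal C_n+\kappa\,k_n^2 .\tag{3}
$$

Here $\mathcal C_n$ is the SU(N) Casimir and $k_n\in\mathbb Z$ is the U(1) flux, equal to 1 on the entries of $U_n$. We fix their ratio to be

$$
\kappa=\frac{N+1}{2N}.\tag{4}
$$

On the antisymmetric representation $\Lambda^kV$ one has $k_n=k$ and $\mathcal C_n=k(N-k)(N+1)/2N$. The terms in $k^2$ then cancel:

$$
\frac{g^2}{2}E_n^2\Big|_{\Lambda^kV}=\omega k,\qquad \omega=\frac{(N+1)g^2}{4}.\tag{5}
$$

The values of $g$ and $J$ remain arbitrary.

## II. Exact scarred dynamics

For two flavor spinors $x,y\in\mathbb C^2$, define

$$
C^\dagger(\phi)=\sum_f\big[x_f\psi_f^\dagger(\phi)+y_f\psi_f^\dagger(T\phi)\big],\qquad
|x,y\rangle=\prod_{n,a}C^\dagger(e_{n,a})|0\rangle .\tag{6}
$$

The $e_{n,a}$ form the site–color basis, and $|0\rangle$ has neither fermions nor flux. Each link thus holds $N$ quarks, shared coherently between its two ends. Under gauge transformations $C^\dagger(e_{n,a})$ rotates like $\psi^\dagger_{n,1,a}$, so $|x,y\rangle$ is physical. It obeys two identities:

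$$
H_J|x,y\rangle=0,\qquad H_E|x,y\rangle=\omega\; y\!\cdot\!\partial_y|x,y\rangle .\tag{7}
$$

For the first, $[h,T]=0$ gives $[H_J,C^\dagger(\phi)]=C^\dagger(h\phi)$. The state is an antisymmetric product over a complete basis, so $H_J$ multiplies it by $\operatorname{tr}h=0$.

For the second, note that $U_n$ appears only in the factor

$$
\prod_{a=1}^N\Big[\sum_f x_f\psi^\dagger_{n+1,f,a}+(\chi_n^\dagger U_n)_a\Big],\qquad
\chi_n^\dagger=\sum_fy_f\psi^\dagger_{n,f}.\tag{8}
$$

The components of $\chi_n^\dagger$ anticommute. The part of degree $k$ in $y$ is therefore linear in the $k\times k$ minors of $U_n$. These minors are the matrix elements of $\Lambda^kV$, so Eq. (5) applies link by link.

To create mesons out of $|\Psi_0\rangle$, we add the gauge-invariant flavor-changing hopping

$$
H_w=w\sum_n\big(\psi^\dagger_{n,2}U_n\psi_{n+1,1}+\text{H.c.}\big).\tag{9}
$$

We monitor the return fidelity $\mathcal F(t)$ and the occupancy $\nu_n=\psi^\dagger_{n,2}\psi_{n,2}$.

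**Result 1.** *Let $m_2=-m_1=m$. For all $J,g,m,w$ and $L$, the evolution of $|\Psi_0\rangle$ under $H+H_w$ gives*

$$
\mathcal F(t)=[1-\rho(t)]^{NL},\qquad
\langle\nu_n\rangle_t=N\rho(t),\qquad
\rho(t)=\frac{4w^2}{\Omega^2}\sin^2\frac{\Omega t}{2},\tag{10}
$$

*where $\Omega=\sqrt{\omega^2+4w^2}$. The same holds for gauge group SU(N) if the U(1) energy is replaced by the on-site repulsion $\frac12 g^2\kappa\sum_n\nu_n^2$.*

To prove this, restrict Eq. (6) to $x=(x_1,0)$ and $y=(0,y_2)$. An orbital on link $n$ then combines flavor 1 on site $n+1$ with flavor 2 on site $n$. Both components have mass energy $(-1)^nm$. These energies sum to zero around the ring, so $H_m|x,y\rangle=0$.

Commutation with $H_w$ exchanges $\psi_1^\dagger(\phi)$ and $\psi_2^\dagger(T\phi)$, with amplitude $w$. Together with Eq. (7), this gives

$$
(H+H_w)|x,y\rangle=\big[w\,y_2\,\partial_{x_1}+(w\,x_1+\omega\,y_2)\,\partial_{y_2}\big]|x,y\rangle .\tag{11}
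$$

The Schrödinger equation is therefore solved by $i\dot x_1=wy_2$ and $i\dot y_2=wx_1+\omega y_2$. Starting from $(x_1,y_2)=(1,0)$, one finds $|y_2|^2=\rho(t)$.

In every gauge background the orbitals are orthonormal, and the overlap with $|\Psi_0\rangle$ is $x_1^{NL}$. This yields Eq. (10). Finally, Eq. (8) shows that $k_n=\nu_n$ in each term of the state, which proves the SU(N) version.

For $w\neq0$, the fidelity is exponentially small in $L$ between revivals and returns exactly to one at every multiple of $2\pi/\Omega$. The occupancy oscillates with a size-independent amplitude, however large $J$ is. Similar collective precession occurs for rainbow and ladder scars in models without gauge fields [12].

## III. Towers of scar states

We now set $m=w=0$, which leaves the plain Kogut–Susskind Hamiltonian. It conserves isospin, with quantum numbers $(I,I_3)$. Write $D=NL$ for the number of quarks.

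Let $|x,y\rangle_K$ be the part of $|x,y\rangle$ of degree $K$ in $y$. By Eq. (7),

$$
H|x,y\rangle_K=\omega K\,|x,y\rangle_K,\qquad
e^{-iHt}|x,y\rangle=|x,e^{-i\omega t}y\rangle .\tag{12}
$$

The label $K$ is the total flux $\sum_nk_n$. This quantity is not conserved by $H$, since every hop changes it by one unit. Projecting the states (12) onto definite isospin gives the following.

**Result 2.** *Every sector $(I,I_3)$ with $I\le D/2-1$ contains exact eigenstates with energies*

$$
\omega K,\qquad K=\frac D2-I,\ \frac D2-I+1,\ \dots,\ \frac D2+I .\tag{13}
$$

*Together these are $D(D^2-1)/6$ orthogonal states.*

Given Eq. (12), it remains only to show that the projections do not vanish. This is done in App. A.

In an $\eta$-pairing tower [7,13], successive levels have different values of a conserved charge. Here a whole tower has the same isospin and the same momentum, because translation multiplies Eq. (6) by a sign independent of $x$ and $y$. The spacing is set by the gauge coupling. These states mix mesons of different lengths at fixed total length, as the $\mathbb Z_2$ scars of Ge, Zhang and Nori do [5].

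## IV. Scars without a U(1) factor

### A. Adjoint matter

Let $G$ be simply connected, and take one massless flavor of complex fermions in a real representation $V$ with Hermitian generators $t^A$. We use antiperiodic boundary conditions, $\psi_{L+1}=-\psi_1$, and add nothing to Eq. (1).

Choose irreducible Hermitian matrices with $\{\gamma^a,\gamma^b\}=2\delta^{ab}$, where $a,b=1,\dots,\dim V$. Let $\mathsf S$ be the spinor representation of $G$, for which $\mathsf S(U)\gamma^b\mathsf S(U)^{-1}=\sum_a\gamma^aU_{ab}$. With $\Theta_n=\sum_a\gamma^a\psi^\dagger_{n,a}$, define

$$
|\Phi(\xi)\rangle=\operatorname{tr}\big[e^{\xi\Theta_1}\mathsf S(U_1)\cdots e^{\xi\Theta_L}\mathsf S(U_L)\big]|0\rangle=\sum_r\xi^r|\Phi_r\rangle .\tag{14}
$$

The state $|\Phi_r\rangle$ is a closed flux loop with $r$ fermions inserted along it.

**Result 3.** *The states $|\Phi_r\rangle$, $r=0,2,\dots,L\dim V$, are nonzero, gauge invariant, and annihilated by $H_J$. For $g\ne0$, they are all eigenstates of $H$ if and only if*

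$$
\sum_A\big(t^A_{ab}t^A_{cd}+t^A_{ac}t^A_{db}+t^A_{ad}t^A_{bc}\big)=0 .\tag{15}
$$

*Their common energy is then $\frac{g^2L}{16}\sum_A\operatorname{tr}(t^At^A)$.*

The proof is in App. B. For the adjoint representation, Eq. (15) is the Jacobi identity. The tower therefore exists for SU(2), SU(3) and every SU(N), at all $J$ and $g$.

In general, Eq. (15) is the symmetric-space condition of Goddard, Nahm and Olive, whose relation to the spinor Casimir goes back to Parthasarathy [14]. The same condition selects the gapped theories of two-dimensional QCD [15]. Spinor representations also appear in the lattice Hamiltonians of those theories [16].

For SU(2) triplets, the $\gamma^a$ are Pauli matrices and every link has $j=1/2$. A site with $q=0,\dots,3$ fermions then has a unique dressed singlet state $|q\rangle$. In this basis, Eq. (14) is a product state:

$$
|\Phi(\xi)\rangle=\bigotimes_n\big(|0\rangle+\sqrt3\,\xi\,|1\rangle+\sqrt3\,\xi^2|2\rangle+\xi^3|3\rangle\big).\tag{16}
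$$

On its even-parity part, all transitions to $j=3/2$ cancel. A chemical potential $\mu$ splits the tower, and that part then revives perfectly with period $\pi/|\mu|$.

### B. The hardcore-gluon chain

We return to the single SU(2) doublet of Ref. [9], with periodic boundary conditions. Let $P_n$ project onto a doubly occupied site with no flux on either adjacent link. This is the qudit state $|5\rangle$ of that work. With $\epsilon=i\sigma^y$, define the extended baryon

$$
B_n^\dagger=\sum_{a,b}\psi^\dagger_{n,a}(U_n\epsilon)_{ab}\,\psi^\dagger_{n+1,b},\qquad B^\dagger=\sum_nB_n^\dagger .\tag{17}
$$

**Result 4.** *For all $J,m,g$ and every cutoff $1/2\le j_{\max}\le\infty$, the states $(B^\dagger)^r|0\rangle$, $r=0,\dots,L$, are eigenstates of $H+\frac38g^2\sum_nP_n$ with energies $\frac38g^2r$.*

We use the identity

$$
[\psi^\dagger h\psi,\ \psi^\dagger A\psi^\dagger]=\psi^\dagger(hA+Ah^{\mathsf T})\psi^\dagger\tag{18}
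$$

with $A=T\epsilon$. In SU(2), $U^*=\epsilon^{-1}U\epsilon$, so $h^{\mathsf T}=-\epsilon^{-1}h\epsilon$. Hence $hA+Ah^{\mathsf T}=[h,T]\epsilon=0$. The two quarks in $B_n^\dagger$ lie on opposite sublattices, so $B^\dagger$ also commutes with $H_m$. Thus $H_J+H_m$ annihilates the states.

Next, expand $(B^\dagger)^r$ in products $\prod_n(B_n^\dagger)^{k_n}$. The Pauli principle requires $k_{n-1}+k_n\le2$.

- A link with $k_n=1$ has $j=1/2$ and electric energy $3g^2/8$.
- A link with $k_n=2$ has $j=0$, because $\det U_n=1$. Both of its end sites are counted by $\sum_nP_n$, and every counted site arises in this way.

Each product therefore has energy $\frac38g^2\sum_nk_n=\frac38g^2r$. A product with all $k_n\le1$ is a nonzero collection of Wilson lines, orthogonal to the other terms by its flux pattern. Hence the states do not vanish.

At $g=0$ the added term disappears. The interacting hardcore-gluon chain of Ref. [9] then has exact scars at every mass, including one at half filling, $r=L/2$. They lie at the center of the spectrum, since a one-site translation combined with $\psi_n\to(-1)^n\psi_n$ reverses the sign of $H$. None contains an empty site crossed by flux, although this is one of the six local qudit states.

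## V. Thermal vs non-thermal behavior

Three properties, derived in App. C, separate our eigenstates from thermal ones. We assume $J,g\neq0$ and untruncated links.

*(i) Low entanglement.* For an interval of $\ell$ sites, every state in the span of the $|x,y\rangle$ has entanglement entropy at most $3\ln\ell+O(1)$. For the towers of Sec. IV, the bound is $\ln\ell+O(1)$.

*(ii) Finite excitation energy density.* Fix $0<\delta<1$ and let $I\le(1-\delta)D/2$. Each scar of Result 2 lies at least $\omega\delta D/2$ above exponentially many levels of its own isospin sector. Likewise, the SU(2) triplet scars at any fixed density $0<r/L<3$ lie an extensive energy above the lowest state with the same $r$.

*(iii) Disagreement with thermal ensembles.* Consider the U(N), SU(2) triplet, or SU(2) doublet model above, and denote its full Hamiltonian by $H'$. The scars use only the link representations $\{\Lambda^kV\}_{k=0}^N$, $\{j=\frac12\}$, or $\{j=0,\frac12\}$, respectively. Let $\Pi_n$ project link $n$ onto all other representations, so that $\Pi_n$ annihilates every scar.

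Now take any ensemble $\varrho\propto e^{-\beta H'-Q}$ on the physical space. Here $0<\beta<\infty$, and $Q$ is a sum over sites of uniformly bounded, finite-range, gauge-invariant observables. Then

$$
\max_n\operatorname{Tr}(\varrho\,\Pi_n)\ge c>0,\tag{19}
$$

with $c$ independent of $L$. A one-link observable therefore distinguishes the scars from thermal equilibrium at every positive temperature. This remains true when finite chemical potentials are included for any bounded local charges.

## VI. Many-body scarring in d+1D

The mechanism extends to any dimension for finite gauge groups, provided the magnetic term is absent. Let $G\subset \mathrm O(V)$ be a finite irreducible reflection group, and let $\mathcal R$ be its set of reflections. Non-Abelian examples are the dihedral groups $D_p$ and the permutation groups $S_p$, with $p\ge3$.

On any bipartite lattice with oriented links $l=(\mathbf n,\mathbf n')$, consider

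$$
H=\sum_lJ_l\big(-i\psi_{\mathbf n}^\dagger U_l\psi_{\mathbf n'}+\text{H.c.}\big)
+m\sum_{\mathbf n}(-1)^{\mathbf n}\psi^\dagger_{\mathbf n}\psi_{\mathbf n}
+g^2\sum_l\sum_{s\in\mathcal R}(1-\mathsf L_{l,s}).\tag{20}
$$

The nonzero real amplitudes $J_l$ may include staggered signs. The operator $\mathsf L_{l,s}$ sends $U_l$ to $sU_l$, so the electric term is the Cayley-graph Laplacian [17] generated by the reflections.

**Result 5.** *Let $\eta^\dagger=\sum_lJ_l\,\psi^\dagger_{\mathbf n}U_l\psi^\dagger_{\mathbf n'}$. For all $m$ and $g$, the states $(\eta^\dagger)^r|0\rangle$ are eigenstates of Eq. (20) with energies $g^2h_Gr$, where $h_G=2|\mathcal R|/\dim V$ is the Coxeter number. They are nonzero for $0\le r\le M\dim V$, where $M$ is the largest number of disjoint links.*

The operator $\eta^\dagger$ is a gauged, multicolor version of the pair operator of Tamura and Katsura [18]. The hopping matrix is $h=-iA$ with $A$ real and antisymmetric, and $\eta^\dagger=\frac12\psi^\dagger A\psi^\dagger$. By Eq. (18), $\eta^\dagger$ commutes with the hopping. It commutes with the mass term because the lattice is bipartite.

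As in Eq. (8), the $k$th power of a link term is linear in the matrix elements of $\Lambda^kV$. Let $s$ be the reflection along the unit vector $u_s$. On $\Lambda^kV$, the operator $1-s$ equals twice the occupation number of the mode $u_s$. Irreducibility gives

$$
\sum_{s\in\mathcal R}u_su_s^{\mathsf T}=\frac{|\mathcal R|}{\dim V}\,\mathbb 1 .
$$

The link therefore has electric energy $g^2h_Gk$, and summing over links gives the eigenvalue.

Terms with different link powers are orthogonal, since they have different eigenvalues of the link Laplacians. A term supported on disjoint links, with each power at most $\dim V$, is nonzero. This completes the proof.

## VII. Summary and outlook

We have shown that QMBS in non-Abelian gauge theories with dynamical matter requires neither a link truncation nor a large mass or coupling. The scars found here are exact, carry electric flux, and support revivals that never decay. In the U(N) theory they form towers inside single isospin sectors, with a spacing generated by the gauge interaction.

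The results have definite limits:

- For fundamental quarks at $g\neq0$, we need either the coupling ratio (4) or one tuned on-site term. Only the models of Result 3 need neither.
- We have not proved that the vacuum revivals of Ref. [9] persist without a cutoff.
- We have not proved that the rest of the spectrum obeys the ETH. See Ref. [19] for numerical tests in the SU(2) chain and for fragmentation at large flux.

The most pressing open question is whether flux-carrying scars can remain exact in the presence of a plaquette term. On the experimental side, the SU(2) states of Results 1, 3 and 4 involve only $j\le1/2$. A qudit simulator with the smallest nontrivial link space would therefore reproduce their untruncated dynamics with no truncation error.

## Appendix A: Isospin content of the towers

Take $x=(1,0)$ and $y=(0,1)$. We show that $|x,y\rangle_K$ has a nonzero component of every isospin $I$ with $|K-D/2|\le I\le D/2-1$. Isospin rotations then supply all values of $I_3$, and summing $(2I+1)^2$ gives the count in Result 2.

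The wave function is continuous in the $U_n$, and isospin projectors act pointwise. It is therefore enough to find one gauge background in which the component is nonzero.

Set $U_n=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ on every link. The eigenvectors of $T$ are plane waves, with eigenvalues $\lambda_a\zeta^p$, where $\zeta=e^{2\pi i/L}$ and $p=0,\dots,L-1$. Each plane wave holds one quark, whose flavor we write as a spin. Up to a constant phase,

$$
|x,y\rangle=\bigotimes_{a,p}\big(|\!\downarrow\rangle+\lambda_a\zeta^p|\!\uparrow\rangle\big).\tag{A1}
$$

The coefficient of $\prod_a\lambda_a^{k_a}$ is $\bigotimes_a\varphi_{k_a}$. Here $\varphi_k$ is the $L$-spin state

$$
\varphi_k=\sum_{|X|=k}\Big(\prod_{p\in X}\zeta^p\Big)|X\rangle ,
$$

with $X$ the set of raised spins. The monomials in the $\lambda_a$ are linearly independent. We may thus choose any convenient $k_a$ with sum $K$.

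The states $\varphi_0$ and $\varphi_L$ are fully polarized. For $0<k<L$, the identity $\prod_{q\ne p}(1+z\zeta^q)=\sum_{i=0}^{L-1}(-z\zeta^p)^i$ gives

$$
\frac{(I^-)^{k-1}}{(k-1)!}\,\varphi_k=(-1)^{k-1}\sum_p\zeta^{kp}|\{p\}\rangle ,\tag{A2}
$$

where $I^-$ is the lowering operator of the $L$ spins. This one-magnon state is nonzero and orthogonal to the uniform one. Hence $\varphi_k$ has a nonzero component of spin $s=L/2-1$, with weight $m_s=k-L/2$.

Spin flip and complex conjugation map $\varphi_k$ to a multiple of $\varphi_{L-k}$, so we may assume $K\le D/2$. Write $K=uL+k$ with $0\le k<L$. Choose $u$ blocks $\varphi_L$, one block $\varphi_k$, and $\varphi_0$ for the rest.

We use a standard fact. If one of two coupled spins has extremal weight, every Clebsch–Gordan coefficient allowed by the selection rules is nonzero, because Racah's sum has a single term.

If $k=0$, the state is a product of two oppositely polarized spins. It contains all $I$ from $|K-D/2|$ to $D/2$.

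If $k>0$, then $u\le(N-1)/2$. The polarized blocks form an up spin $j_1=uL/2$ and a down spin $j_2=(N-1-u)L/2\ge L/2$. Coupling $|s,m_s\rangle$ to the down spin produces every $j$ from $j_2-m_s$ to $j_2+s$. We then couple to the up spin:

- The value $j=j_2-m_s$ produces every $I$ from $|K-D/2|$ to $j_1+j_2-m_s$.
- Each larger $j$ produces $I=j+j_1$, up to $j_1+j_2+s=D/2-1$.

Components with different intermediate spins are orthogonal and cannot cancel. This proves Result 2.

## Appendix B: The spinor flux loop

**Gauge invariance and non-vanishing.** A gauge transformation $u_n$ sends $\Theta_n$ to $\mathsf S(u_n)\Theta_n\mathsf S(u_n)^{-1}$ and $\mathsf S(U_n)$ to $\mathsf S(u_n)\mathsf S(U_n)\mathsf S(u_{n+1})^{-1}$. The trace (14) is therefore invariant.

The matrices $\gamma^a$ commute with the fermion operators, so

$$
\frac{\Theta_n^q}{q!}=\sum_{a_1<\dots<a_q}\gamma^{a_1}\cdots\gamma^{a_q}\,\psi^\dagger_{n,a_1}\cdots\psi^\dagger_{n,a_q}.\tag{B1}
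$$

At $U_n=1$, a Fock state in which each color occurs an even number of times has coefficient $\pm\dim\mathsf S$. Such states exist for every even $r\le L\dim V$, so $|\Phi_r\rangle\neq0$. For SU(2) triplets, Schur orthogonality gives each of the $\binom3q$ terms in Eq. (B1) unit weight. This yields Eq. (16).

**Hopping.** Write $H_J=-iJ\sum_nZ_n$, with $Z_n=\psi_n^\dagger U_n\psi_{n+1}-\text{H.c.}$ For $n<L$, set

$$
X=\xi\,\Theta_n,\qquad Y=\xi\,\mathsf S(U_n)\Theta_{n+1}\mathsf S(U_n)^{-1}.
$$

Sites $n$ and $n+1$ enter the trace as $e^Xe^Y\mathsf S(U_n)$. Since $U_n$ is orthogonal, $[Z_n,X]=-Y$ and $[Z_n,Y]=X$. The Clifford relations give

$$
[X,Y]=2\xi^2\sum_{a,b}\psi^\dagger_{n,a}(U_n)_{ab}\psi^\dagger_{n+1,b}\equiv W,
$$

which commutes with both $X$ and $Y$. Duhamel's formula then gives

$$
[Z_n,e^X]=-e^X\big(Y-\tfrac12W\big),\qquad [Z_n,e^Y]=\big(X-\tfrac12W\big)e^Y .
$$

Therefore $[Z_n,e^Xe^Y]=e^X(X-Y)e^Y$. Inserting $X$ or $Y$ next to its own exponential counts the fermions on that site. With $\hat q_n=\psi_n^\dagger\psi_n$, we obtain

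$$
Z_n|\Phi_r\rangle=(\hat q_n-\hat q_{n+1})|\Phi_r\rangle .\tag{B2}
$$

For $n=L$, move $e^{\xi\Theta_1}\mathsf S(U_1)$ to the end of the trace. A term with $q$ fermions on site 1 acquires the sign $(-1)^{q(r-q)}$, which is $(-1)^q$ for even $r$. This amounts to $\Theta_1\to-\Theta_1$ and matches the antiperiodic boundary condition.

Equation (B2) thus holds on every link, and its sum vanishes. Telescoping of this kind is a known route to exact matrix product eigenstates [20]. For a single ungauged color, it is the cancellation by which the Dzyaloshinskii–Moriya term annihilates ferromagnetic states [13].

**Electric energy.** The state is linear in each $\mathsf S(U_n)$, so $E_n^2$ inserts the Casimir of $\mathsf S$. The generators of $\mathsf S$ are $\frac14t^A_{ab}\gamma^a\gamma^b$, with repeated color indices summed. Squaring them gives

$$
\mathcal C_{\mathsf S}=\frac18\sum_A\operatorname{tr}(t^At^A)+\frac1{16}\sum_A t^A_{[ab}t^A_{cd]}\,\gamma^a\gamma^b\gamma^c\gamma^d ,\tag{B3}
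$$

where brackets denote antisymmetrization. Under Eq. (15) the quartic term vanishes, which gives the stated energy.

Conversely, $|\Phi_0\rangle=\operatorname{tr}\mathsf S(U_1\cdots U_L)|0\rangle$ is a sum of characters. It is an eigenstate only if all irreducible parts of $\mathsf S$ have the same Casimir, that is, if $\mathcal C_{\mathsf S}$ is a scalar. The even Clifford algebra acts faithfully on spinors, so this forces Eq. (15).

## Appendix C: Entanglement and thermal ensembles

**Entanglement.** We work in the tensor product of site and link spaces. Each generating state, $|x,y\rangle$, $|\Phi(\xi)\rangle$ or $e^{\xi B^\dagger}|0\rangle$, is a product of local factors or the trace of such a product. Expand the factors and matrix indices that cross the two cuts in a fixed basis. This produces $O(1)$ terms.

In each term, the part inside the interval is a vector-valued polynomial of degree $O(\ell)$. For $|x,y\rangle$ it is homogeneous in four variables and has $O(\ell^3)$ coefficients. In the other cases it has $O(\ell)$ coefficients. The span of these coefficients contains the support of the reduced state of any superposition of scars. This bounds the Schmidt rank and proves (i).

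**Position in the spectrum.** In the U(N) model, the flux-free physical states have one baryon of isospin $N/2$ on each site. At $m=w=0$, all matrix elements of $H$ between such states vanish. By the min–max principle, the number of eigenvalues $\le0$ in the sector $(I,I_3)$ is at least the multiplicity of spin $I$ in $(N/2)^{\otimes L}$. For $I\le(1-\delta)D/2$ this multiplicity grows exponentially with $L$, while the energies (13) are at least $\omega\delta D/2$.

For SU(2) triplets, we use a trial state with all links at $j=1/2$. On a small fixed fraction of disjoint links, place a single fermion in the combination $X\pm iY$ of App. B that has hopping energy $-|J|$. Give the remaining sites definite occupancies, so that the total is $r$. All other hopping terms have zero expectation value, and the electric energy equals that of the scar. This proves (ii).

**Thermal ensembles.** The ensemble $\varrho$ is well defined because $e^{-\beta H_E}$ has finite trace and all other terms are bounded. Let $p=\max_n\operatorname{Tr}(\varrho\Pi_n)$. Call a link representation *allowed* if it is in the list given in (iii).

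Consider four consecutive sites whose two outer links carry allowed representations $R$ and $R'$. For fixed $R,R'$, the physical space factorizes into an interior and an exterior space. Split each interior space by fermion parity. The resulting blocks have dimension at most some $d_*$ independent of $L$, because each site can change the flux in only finitely many ways.

Every nonzero block contains a state with link sequence $R,R_0,R_1,R_0,R'$ in which $R_1$ is not allowed:

- For U(N), take $R_0$ trivial and $R_1=\bar V$. A site can carry any $\Lambda^kV$ or its conjugate, so Gauss's law can be satisfied.
- For triplets, take $(R_0,R_1)=(\frac12,\frac32)$. The first site can be used to fix either parity.
- For doublets, take $(R_0,R_1)=(\frac12,1)$.

In the first and last cases, the parity is determined by $R$ and $R'$.

Let $\mathcal V$ act as an arbitrary unitary on each of these blocks, and as the identity when an outer link is not allowed. Put $\mathcal K=\beta H'+Q$. Only $O(1)$ terms of $\mathcal K$ fail to commute with $\mathcal V$. Each of them is either bounded or an inner electric energy, and the latter are bounded on the blocks. Hence $\|\mathcal V^\dagger\mathcal K\mathcal V-\mathcal K\|\le\Delta$, with $\Delta$ independent of $L$ and $\mathcal V$. The relative entropy obeys

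$$
S(\mathcal V\varrho\mathcal V^\dagger\|\varrho)=\operatorname{Tr}\varrho\,(\mathcal V^\dagger\mathcal K\mathcal V-\mathcal K)\le\Delta .\tag{C1}
$$

Let $\sigma$ be the Haar average of $\mathcal V\varrho\mathcal V^\dagger$. By convexity, $S(\sigma\|\varrho)\le\Delta$.

In $\sigma$, both outer links are allowed with probability at least $1-2p$, and each block is maximally mixed. The middle link therefore has $\Pi_n=1$ with probability $p'\ge(1-2p)/d_*$. Relative entropy cannot increase under this two-outcome measurement, so

$$
\Delta\ge p'\ln(1/p)-\ln2 .\tag{C2}
$$

If $p\le1/4$, then $p'\ge1/(2d_*)$, and therefore

$$
p\ge\exp[-2d_*(\Delta+\ln2)] .\tag{C3}
$$

If $p>1/4$, this bound holds trivially. This proves Eq. (19).
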